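\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Completeness and Negative Squares}
\smallskip
\centerline{\Large for Spectral Meromorphic Operators of Any Order}

\vspace{1cm}

Let
\begin{equation}\label{L}
L=D^n+u_2D^{n-2}+\dots+u_n,\qquad D=-i\partial_x,\quad n\geq2,
\end{equation}
be an operator whose coefficients are smooth on $\R$ outside a discrete set $X=\{x_j\}$ and meromorphic near each $x_j$. Following Grinevich and Novikov \cite{GN2}, we say that $L$ is {\bf s-meromorphic} if, whatever $\alpha\in\C$, the equation $L\psi=\alpha\psi$ has only meromorphic solutions near the poles. The theorem of \cite{GN2} concerns algebraic operators, and its second part takes the completeness of the eigenfunctions as a hypothesis. We settle this hypothesis for all $n$. We also extend periodic self-adjointness and the conservation of negative squares to operators that are not algebraic.

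The functional spaces are built from local data. Put $y=x-x_j$ and $\cO=\C[[y]]$. A {\bf lattice} is a linear subspace $V\subset\C((y))$ with $y^s\cO\subset V\subset y^{-s}\cO$ for some $s$. Let $M=\{\mu_1<\mu_2<\dots\}$ be the set of orders of its nonzero elements. We call $V$ {\bf balanced} if $\mu_i=i-1$ for large $i$. The numbers $\lambda_i=i-1-\mu_i$ then form a partition $\lambda$, the {\bf type} of $V$. The principal parts of the elements of $V$ form a space of dimension
$$d(\lambda)=\#\{i:\lambda_i\geq i\},$$
the side of the Durfee square. The condition $M+n\subset M$ says that $\lambda$ is an $n$-core, that is, has no hook of length $n$. Such subspaces are familiar from \cite{CH,W}.

Write $Ly^s=I(s)y^{s-e}+\dots$, where $e\geq n$ and $I$ is a nonzero polynomial of degree at most $n$. We have $\deg I=n$ exactly when $e=n$. This is the Fuchsian case. In it, formal Laurent solutions converge, and the roots $m_1,\dots,m_n$ of $I$ have sum $n(n-1)/2$, because (\ref{L}) has no term $D^{n-1}$.

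\begin{lem}\label{lat}
For a meromorphic germ (\ref{L}) the following are equivalent:

(a) $L$ is s-meromorphic;

(b) $L$ is Fuchsian, and every large integer is the order of a Laurent series annihilated by a power of $L$;

(c) $L$ preserves a lattice.

\noindent This lattice is unique, is balanced, and equals
$$V(L)=\{f:\ \ord L^kf \mbox{ is bounded below for } k\geq0\}.$$
Its type is an $n$-core. All solutions of $(L-\alpha)^Nf=0$ are meromorphic and lie in $V(L)$.
\end{lem}

\begin{proof}
Assume (a). The solutions of $Lf=0$ have $n$ distinct orders, all of them roots of $I$. So $L$ is Fuchsian, and all eigenfunctions have order at least $\min m_i$. Fix Cauchy data at a nearby point. By Cauchy's formula the Laurent coefficients of the corresponding eigenfunction are entire in $\alpha$. Differentiating in $\alpha$, we see that all solutions of $(L-\alpha)^Nf=0$ are meromorphic of order at least $\min m_i$. They form an $L$-invariant space, so they lie in $V(L)$. The $nN$ distinct orders in $\ker L^N$ must be the indicial roots $m_i+kn$, $0\leq k<N$, of $L^N$. Hence the $m_i$ are distinct modulo $n$, and (b) follows.

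Assume (b), and take an integer $m$ below all integer roots of $I$. The space $\{f:\ord L^kf\geq m\mbox{ for all }k\geq0\}$ is invariant and $y$-adically closed. It contains every $\ker L^N$, and therefore some $y^s\cO$. This gives (c).

Let $L$ preserve a lattice $V$. The least element of $M$ in each class modulo $e$ is a root of $I$. Hence $e=n$, and these elements are the $m_i$. If $\mu\in M$ is not a root, then $\mu-n\in M$. Thus $M=\bigcup_i(m_i+n\Z_{\geq0})$, and $\sum m_i=n(n-1)/2$ says that $V$ is balanced. If $f\notin V$, we can subtract an element of $V$ to get $\ord f\notin M$, and then $\ord L^kf=\ord f-kn$. So $V=V(L)$. For large $s$, the operator $L-\alpha$ maps $y^{s+n}\cO$ bijectively onto $y^s\cO$. The induced map $V/y^{s+n}\cO\to V/y^s\cO$ has a kernel of dimension at least $n$. This gives $n$ independent Laurent solutions and proves (a).
\end{proof}

If $BL_1=L_2B$ for a meromorphic differential operator $B$, the formula for $V(L)$ gives $BV(L_1)\subset V(L_2)$. An operator preserving $\cO$ has holomorphic coefficients: apply it to $1,y,y^2,\dots$. Hence $L$ is holomorphic exactly when its type is empty, and {\bf an operator intertwining two holomorphic operators (\ref{L}) is holomorphic}.

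Let $\bar g(y)$ mean $\overline{g(\bar y)}$, and put $V^\dagger=\{g:\res f\bar g=0\mbox{ for all }f\in V\}$. This is a lattice with orders $\{-1-\mu:\mu\notin M\}$, so its type is the conjugate partition $\lambda'$. Derivatives have no residue, so the formal Hermitian adjoint $L^\dagger$ preserves $V(L)^\dagger$. Thus $L^\dagger$ is s-meromorphic, as stated in \cite{GN3}, and $V(L^\dagger)=V(L)^\dagger$. We call $L$ {\bf symmetric} if $L=L^\dagger$.

A smooth function on $\R\setminus X$ is {\bf admissible} if near each $x_j$ it has the form $y^{-s}h$ with $h\in C^\infty$. It has a formal Laurent series at $x_j$. If all solutions of a linear equation are meromorphic at $x_j$, then so is every admissible solution, since its two halves have the same Laurent series.

Given lattices $V_j$, let $F$ be the space of admissible functions with Laurent series in the $V_j$. Convergence in $F$ means local $C^\infty$ convergence of $f$ outside $X$ and of $y^sf$ near $x_j$, where $V_j\subset y^{-s}\cO$. For $V_j=V(L)$ we write $F^L$. This space contains the one used in \cite{GN2}, whose elements are meromorphic near the poles. For $T$-periodic data and $|\kappa|=1$, the subspace $F_\kappa$ is given by $f(x+T)=\kappa f(x)$.

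An admissible function without residues has an admissible primitive, unique up to a constant. We define its integral by means of this primitive. Equivalently, we read $y^{-s}$ as $(y+i0)^{-s}$, or as $(y-i0)^{-s}$. For meromorphic functions this amounts to going around the poles.

\begin{lem}\label{neg}
Let the lattices $V_j=V_j^\dagger$ be periodic, with types $\lambda^j$. The Hermitian form $\langle f,g\rangle=\int f\bar g\,dx$, taken over a period, is continuous and nondegenerate on $F_\kappa$. It has exactly $\nu=\sum d(\lambda^j)$ negative squares, the sum being over a period.
\end{lem}

This is the count of \cite{GN2}; here is a proof for our spaces. Continuity follows from the description by $(y+i0)^{-s}$. Nondegeneracy follows by testing against functions vanishing near $X$. The functions without poles form a positive subspace of codimension $\nu$. Let $E$ be a complement to it. Take a periodic cutoff $0\leq\chi\leq1$, equal to $1$ near $X$ and supported within distance $\varepsilon$ of $X$. Then
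$$\langle\chi f,\chi f\rangle\leq\langle f,f\rangle-\int_{{\rm dist}(x,X)>\varepsilon}|f|^2dx .$$
For $0\neq f\in E$ the right side decreases to $-\infty$ as $\varepsilon\to0$. By compactness of the unit sphere of $E$, the space $\chi E$ is negative for small $\varepsilon$. \qed

\medskip
We recall the algebraic operators of Burchnall, Chaundy and Krichever \cite{K1}. Take a compact Riemann surface $\Gamma$ of genus $g$, a point $P$, and a nonspecial positive divisor $\cD$ of degree $g$ on $\Gamma\setminus P$. Take also a function $\alpha$ whose only pole is $P$, where $\alpha=k^n$ for a local parameter $1/k$. The Baker--Akhiezer function $\psi(x,z)\sim e^{ikx}$ with poles $\cD$ satisfies $L\psi=\alpha\psi$ for an s-meromorphic operator (\ref{L}). Let $\Omega\sim dk$ be the differential with divisor $\cD+\cD^+-2P$, and let $\psi^+\sim e^{-ikx}$ be the dual function with poles $\cD^+$. By the bilinear identity \cite{DJKM}, $\psi^+$ is an eigenfunction of the transpose of $L$. Hence $f\psi^+$ has no residues for $f\in F^L$.

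The condition {\bf SA} of \cite{GN2} asks for an antiholomorphic involution $\tau$ with $\tau P=P$, $k\circ\tau=\bar k$ and $\tau\cD=\cD^+$. Then $L$ is symmetric, and $\overline{\psi(x,\tau z)}=\psi^+(x,z)$ for real $x$.

The quasimomentum $p=k+O(1/k)$ is the Abelian integral with real periods whose only pole is $P$. The {\bf canonical contour} $C_0=\{\im p=0\}\subset\Gamma\setminus P$ is oriented as the boundary of $\{\im p>0\}$. For periodic $L$ one has $\psi(x+T,z)=e^{ip(z)T}\psi(x,z)$, and we put $Z_\kappa=\{z:e^{ip(z)T}=\kappa\}$.

Finally, let operators depend on a real parameter $t$, with $x$ in a domain $U\subset\C$. They form a {\bf continuous (smooth) family} if locally their coefficients are ratios $h/q$, where $h,q$ are holomorphic in $x$ and continuous ($C^\infty$) in $(x,t)$, and $q(\cdot,t)\not\equiv0$ for each $t$.

\begin{thm}
I. Let $L$ be any periodic s-meromorphic operator. Its spectrum in $F^L_\kappa$ is discrete, and its root spaces $E_\alpha$ are finite-dimensional and complete. More precisely, there are radii $\rho_N(\kappa)\to\infty$ such that the spectral projections $\Pi_N$ onto $\bigoplus_{|\alpha|<\rho_N}E_\alpha$ satisfy $\Pi_Nf\to f$ in $F^L$ for all $f\in F^L_\kappa$. For compactly supported $f\in F^L$,
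$$f=\lim_{N\to\infty}\int_0^1\Pi_Nf_\kappa\,d\theta,\qquad f_\kappa=\sum_{m\in\Z}\kappa^{-m}f(x+mT),\quad\kappa=e^{2\pi i\theta}.$$

\noindent II. If $L$ is also symmetric, it is essentially self-adjoint in the completion of $F^L_\kappa$, a Pontryagin space with $\nu=\sum d(\lambda^j)$ negative squares. If $\nu_\alpha$ is the number of negative squares on $E_\alpha$, then
$$\nu=\sum_{\alpha\in\R}\nu_\alpha+\sum_{\im\alpha>0}\dim E_\alpha .$$

\noindent III. Let $L$ be given by the data $(\Gamma,P,\cD,\alpha)$. It need not be periodic. For compactly supported $f\in F^L$,
\begin{equation}\label{inv}
f(x)=\frac1{2\pi}\int_{C_0}\hat f(z)\psi(x,z)\,\Omega,\qquad \hat f(z)=\int f(s)\psi^+(s,z)\,ds,
\end{equation}
with convergence in $F^L$, and $\widehat{Lf}=\alpha\hat f$. Under SA, any two such functions satisfy $\int f\bar g\,dx=\frac1{2\pi}\int_{C_0}\hat f(z)\overline{\hat g(\tau z)}\,\Omega$.

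If $L$ is periodic, its spectrum in $F^L_\kappa$ is $\alpha(Z_\kappa)$. The functions $\psi(\cdot,z)$, $z\in Z_\kappa$ (renormalized if $z\in\cD$), are complete in $F^L_\kappa$ if and only if $dp$ has no zero on $Z_\kappa$. This excludes at most $2g$ values of $\kappa$. If SA holds and neither $dp$ nor $\Omega$ has a zero on $Z_\kappa$, then
$$\nu=\#\{z\in Z_\kappa:\tau z=z,\ \Omega/dp<0\}+\tfrac12\#\{z\in Z_\kappa:\tau z\neq z\}.$$

\noindent IV. Let $L_t$ be a continuous family of symmetric operators, s-meromorphic at all points of a complex neighborhood of $[a,b]$, with no poles at $a,b$. Then the sum of $d(\lambda^j)$ over the real poles in $[a,b]$ does not depend on $t$.

Let smooth families $L_t,Q_t$ in $U$ satisfy $\dot L=[L,Q]$, where $Q$ has a constant leading coefficient and order $m\geq2$ prime to $n$. Then every $L_t$ is s-meromorphic throughout $U$. Consequently $\nu$ is an integral of motion for every symmetric periodic solution of such a Gelfand--Dikii system that forms a smooth family near $\R$.

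\noindent V. The types of s-meromorphic germs of order $n$ are exactly the $n$-cores. For symmetric germs they are exactly the self-conjugate $n$-cores. Every balanced lattice $V$ of type $\lambda$ equals $V(L)$ for some $L$ of any given order $n>\lambda_1+\lambda_1'$, and $L$ can be chosen symmetric if $V=V^\dagger$. Every finite-dimensional space of principal parts occurs for some symmetric $L$. Every s-meromorphic germ agrees, to any prescribed order in $y$, with a germ that has the same lattice and commutes with an operator of order prime to $n$.
\end{thm}

The closest earlier result is in \cite{GN1}. There the expansions are proved for periodic finite-gap operators with $n=2$, under regularity assumptions on $C_0$, and the infinite-gap case is proposed as a program. The idea of removing poles by Darboux transformations is taken from that paper. Here they need to intertwine only near the poles, so Parts I, II and IV require no spectral curve. Without poles, expansions as in Part I belong to the classical theory of Birkhoff and Gelfand (see \cite{V}), and expansions like (\ref{inv}) are due to Krichever \cite{K2}.

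The second statement of Part IV answers, for smooth families, a question asked about KdV in \cite{GN3}. For solutions of soliton equations holomorphic in both $x$ and $t$, trivial monodromy was proved by Domrin \cite{Do}.

Part V addresses the classification problems of \cite{GN2,GN3}. The case $n=2$ is in \cite{DG}. For algebraic operators, the Fuchsian property and the distinctness of the $m_i$ modulo $n$ are in \cite{SW,ER}, and the homogeneous operators used below are in \cite{ER}. Approximation by algebraic operators on an interval is stated, with a sketch of proof, in the arXiv version of \cite{GN3}. See also the survey \cite{GN4}.

\medskip
To prove the theorem we first remove the poles. For a function $\varphi$ put $A_\varphi=\varphi D\varphi^{-1}$. If $L\varphi=0$, then $L=BA_\varphi$. The {\bf Darboux transform} $L'=A_\varphi B$ again has the form (\ref{L}), and
\begin{equation}\label{dar}
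A_\varphi L=L'A_\varphi,\qquad u_2(L)=u_2(L')+n\,\partial_x^2\log\varphi .
\end{equation}

\begin{lem}\label{step}
Let $V$ be a lattice and $\varphi\neq0$ a meromorphic germ. Then $A_\varphi V$ is a lattice. In particular, Darboux transforms of s-meromorphic germs are s-meromorphic. If $V$ has type $\lambda$ and $\varphi\in V$ has the lowest order $\mu_1$, then $A_\varphi V$ has type $(\lambda_2,\lambda_3,\dots)$.
\end{lem}

Indeed, $A_\varphi y^s=-i(s-\ord\varphi)y^{s-1}+\dots$, so $A_\varphi(y^{s+1}\cO)=y^s\cO$ for large $s$. The operator $L'$ preserves $A_\varphi V(L)$. In the last case the orders of $A_\varphi V$ are $\mu_2-1,\mu_3-1,\dots$. \qed

\medskip
After $\ell\geq\lambda_1'$ such steps we obtain an operator $A=A_{\varphi_\ell}\cdots A_{\varphi_1}$ with $AV=\cO$. We call $\varphi_1,\dots,\varphi_\ell$ a {\bf chain} for $V$. If $V=V(L)$, the lowest order is attained in $\ker L$, and we always take each $\varphi_r$ in the kernel of the current Darboux transform. Then $AL=\tilde LA$ with $\tilde L$ holomorphic. Since $\ord\varphi_r=-\lambda_r$, formula (\ref{dar}) shows that $u_2-n|\lambda|y^{-2}$ is holomorphic. So, if $L$ is s-meromorphic in a disc $U$ and has no poles on $\partial U$, its types $\lambda^z$ satisfy
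\begin{equation}\label{wt}
\sum_{z\in U}|\lambda^z|=\frac1{2\pi in}\oint_{\partial U}x\,u_2\,dx .
\end{equation}

\begin{lem}\label{glob}
Let periodic balanced lattices be given, with chains of a common length $\ell\geq1$. There is a monic periodic operator $\cA$ of order $\ell$, smooth outside $X$ and equal to the local operator $A$ near each $x_j$, with the following properties. Its kernel in $F$ has dimension $\ell$ and consists of functions meromorphic near $X$. The shift by $T$ has the single eigenvalue $2$ on this kernel. For $|\kappa|=1$, the map $\cA:F_\kappa\to C^\infty_\kappa$ onto the smooth Bloch functions is bijective.
\end{lem}

\begin{proof}
Since $\C\setminus0$ is connected, there is a function $\varphi_r$, smooth and nonzero on $\R\setminus X$, which is proportional to the $r$th germ of the chain near each $x_j$ and satisfies $\varphi_r(x+T)=2\varphi_r(x)$. Put $\cA=A_{\varphi_\ell}\cdots A_{\varphi_1}$.

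Let $F^{(r)}$ be defined by the lattices obtained after $r$ steps, so that $F^{(\ell)}=C^\infty(\R)$. For $g\in F^{(r)}$, each Laurent series of $g/\varphi_r$ is a derivative. Hence $g/\varphi_r=Dh$ with $h$ admissible, and $\varphi_rh\in F^{(r-1)}$. Thus $A_{\varphi_r}$ maps $F^{(r-1)}$ onto $F^{(r)}$ with kernel $\C\varphi_r$. This gives the claims about the kernel, and $\cA F=C^\infty(\R)$. The shift minus $\kappa$ is invertible on the kernel, so each element of $C^\infty_\kappa$ has exactly one preimage in $F_\kappa$.
\end{proof}

{\bf Completeness (Part I).} Rescale so that $T=2\pi$, and let $\|\cdot\|_m$ be the Sobolev norms on a period. All constants below are independent of $\kappa$. Divide with remainder:
$$\cA L=\tilde L\cA+R,\qquad R\mbox{ of order less than }\ell .$$
Near $X$ we have $R=0$, and $\tilde L$ is holomorphic there. So both operators have smooth periodic coefficients. Comparing the terms of order $n+\ell-1$ shows that $\tilde L$ has the form (\ref{L}).

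Let $f_1,\dots,f_\ell$ be a basis of $\ker\cA$, and let $f=\cA^{-1}u$ with $u\in C^\infty_\kappa$. Variation of constants gives
$$\partial_x^kf=\sum_ic_i\,\partial_x^kf_i\quad(0\leq k<\ell),\qquad \partial_xc_i=\chi_iu .$$
The $c_i$ are admissible. The $\chi_i$ do not depend on $u$, are smooth outside $X$, and are meromorphic near $X$. Since $\res\chi_iu=0$ for every $u$, {\bf the functions $\chi_i$ have no poles}. If $S$ is the matrix of the shift on $\ker\cA$, the Bloch condition reads $(\kappa S^{-1}-1)c(0)=\int_0^T\chi u\,dx$. It follows that $\cA^{-1}:C^\infty_\kappa\to F^L_\kappa$ is continuous, uniformly in $\kappa$, and that $R\cA^{-1}u=\sum c_iRf_i$ is a bounded operator in each Sobolev norm. Therefore
$$H:=\cA L\cA^{-1}=D^n+K,\qquad\|Ku\|_m\leq C_m\|u\|_{m+n-2}\quad(m\geq0).$$

We regard $H$ as an operator in $L^2$ with the domain of $D^n$. The eigenvalues of $D^n$ are $\xi^n$ with $\xi\in\theta+\Z$. Put $r=N$ if ${\rm dist}(\theta,\Z)\geq1/4$, and $r=N+1/2$ otherwise, and let $\rho_N=r^n$. On the circle $|\alpha|=r^n$ we have
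$$|\xi^n-\alpha|\geq\tfrac14\max(|\xi|,r)^{n-1},\qquad\mbox{and}\quad|\xi^n-\alpha|\geq r^n/2\ \mbox{ if }|\xi|\leq r/2 .$$
Hence $G_0=(D^n-\alpha)^{-1}$ satisfies
$$\|G_0\|\leq4r^{1-n},\qquad\|KG_0\|\leq Cr^{-1},\qquad\|KG_0u\|_0\leq Cr^{-2}\|u\|_1 .$$
For large $N$, the resolvent $G=(H-\alpha)^{-1}$ therefore exists on this circle, is compact, and has norm at most $8r^{1-n}$. So the spectrum is discrete and the root spaces are finite-dimensional. By the bound on $K$, root vectors are smooth and the resolvent preserves $C^\infty_\kappa$.

Let $P_N$ and $P_N^0$ be the Riesz projections of $H$ and $D^n$ for this circle. Integrating $G-G_0=-GKG_0$ gives $\|(P_N-P_N^0)u\|_0\leq Cr^{-1}\|u\|_1$. Since $P_N^0u$ is a partial Fourier sum,
$$\|u-P_Nu\|_0\leq CN^{-1}\|u\|_1 .$$
Apply this to the functions $H^ku$, and use $\|v\|_{m+n}\leq C_m(\|Hv\|_m+\|v\|_m)$. We get $P_Nu\to u$ in $C^\infty$, uniformly in $\kappa$ and for $u$ in bounded sets. Then $\Pi_N=\cA^{-1}P_N\cA$ has the required property. It is piecewise continuous in $\theta$, as one sees after conjugating $H$ by $e^{i\theta x}$. The last formula of Part I now follows from $f=\int_0^1f_\kappa\,d\theta$.

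\medskip
{\bf Self-adjointness (Part II).} Integration by parts gives $\langle Lf,g\rangle=\langle f,Lg\rangle$. Hence $E_\alpha\perp E_\beta$ unless $\beta=\bar\alpha$. The blocks $E_\alpha$ ($\alpha\in\R$) and $E_\alpha\oplus E_{\bar\alpha}$ ($\im\alpha>0$) are mutually orthogonal, and their span is dense. By Lemma \ref{neg} each block is nondegenerate. Their numbers of negative squares add up to $\nu$, because for large $N$ the projection $\Pi_N$ takes a maximal negative subspace to a negative subspace of the same dimension. A nonreal block is a sum of two isotropic spaces, so it contributes $\dim E_\alpha$. This proves the formula.

Let $E$ be the sum of the finitely many blocks that are not positive. Then $F^L_\kappa=E\oplus E^\perp$, and $E^\perp$ is positive definite. Completing $E^\perp$ gives the Pontryagin space. The remaining blocks supply an orthonormal basis of the completed $E^\perp$, consisting of eigenfunctions with real eigenvalues. So $L$ is essentially self-adjoint.

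\medskip
{\bf Baker--Akhiezer functions (Part III).} We use two standard consequences of the theta-functional formulas \cite{K1}. First, there is an entire function $\vartheta(x)\not\equiv0$ such that $\vartheta(x)\vartheta(s)\psi(x,z)\psi^+(s,z)\Omega$ is entire in $x,s$ and holomorphic on $\Gamma\setminus P$. Second, near $P$,
\begin{equation}\label{as}
\psi(x,z)\psi^+(s,z)\,\Omega=e^{ip(x-s)}\frac{w(x,s,p)}{\vartheta(x)\vartheta(s)}\,dp,
\end{equation}
where $w$ is holomorphic in $x,s,1/p$ and $w(x,s,\infty)=\vartheta(x)\vartheta(s)$.

The Fourier transform of $(y\pm i0)^{-N}$ has polynomial growth and is supported in $\pm\xi\geq0$. So, for $h\in C_c^\infty$ and every $m$,
\begin{equation}\label{ft}
\int h(y)(y\pm i0)^{-N}e^{-i\xi y}dy=O\big((1+|\xi|)^{-m}\big)\qquad\mbox{for }\pm\xi\leq0 .
\end{equation}
For a fixed support, the constant is bounded by a $C^l$ norm of $h$. Since $f\psi^+$ has no residues, {\bf either sign may be used} for the singularities of $f/\vartheta$, and we choose it according to the sign of ${\rm Re}\,p$. Thus $\vartheta(x)$ times the integrand of (\ref{inv}) decreases rapidly along $C_0$, with all its $x$-derivatives and locally uniformly in $x$. The integral therefore converges in $F^L$.

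To evaluate it, fix $x\notin X$ with $\vartheta(x)\neq0$. Split the integrand as $\omega_<+\omega_>$, according to $s<x$ or $s>x$ in the integral defining $\hat f$. Both differentials are holomorphic on $\Gamma\setminus P$.

Let $p$ be large with $\im p\geq0$, and decompose $f$ by a partition of unity that is constant near the singular points. On a piece supported in $s\leq x-\delta$, the factor $e^{-(x-s)\im p}$ and each of its $s$-derivatives are $O(e^{-\delta\im p/2})$. By (\ref{ft}) with $\xi={\rm Re}\,p$, such a piece contributes $O(|p|^{-m})$ for every $m$. In the smooth piece near $x$ we integrate by parts twice. The same argument applies to $\omega_>$ when $\im p\leq0$. In the respective half-planes we get, uniformly,
$$\omega_<=\Big(\frac{if(x)}p+O(p^{-2})\Big)dp,\qquad\omega_>=\Big(-\frac{if(x)}p+O(p^{-2})\Big)dp .$$
Remove from $\Gamma$ the neighborhood $|p|>r$ of $P$. Apply Stokes' theorem to $\omega_<$ on $\{\im p>0\}$ and to $\omega_>$ on $\{\im p<0\}$. As $r\to\infty$, each of the two integrals over $C_0$ tends to $\pi f(x)$. This proves (\ref{inv}). Pairing it with $g$ gives the Parseval formula, and integration by parts gives $\widehat{Lf}=\alpha\hat f$.

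Now let $L$ be periodic. At a point $z\neq P$, multiply $\psi$ by a local equation of $\cD$, and let $\psi_{z,j}(x)$ be the Taylor coefficients in a local parameter. By Riemann--Roch, the functions $\partial_x^k\psi(0,\cdot)$ span the space of meromorphic functions whose poles outside $P$ are bounded by $\cD$. This space realizes arbitrary jets at finitely many points, so the $\psi_{z,j}$ are linearly independent. Counting dimensions, we see that those with $\alpha(z)=\alpha_0$ and $j<N\ord_z(\alpha-\alpha_0)$ form a basis of $\ker(L-\alpha_0)^N$.

The shift by $T$ multiplies the Taylor series at $z$ by $e^{ipT}$. Hence $E_{\alpha_0}$ has the basis
$$\psi_{z,j},\qquad\alpha(z)=\alpha_0,\quad0\leq j<\ord_z(e^{ipT}-\kappa).$$
Part I and the continuity of $\Pi_N$ now give the spectrum and the completeness criterion. The differential $dp$ has $2g$ zeros.

Finally, $\psi(x,z)\psi^+(x,z')\Omega(z')=i\partial_x\omega$, where $\omega$ is the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov \cite{GO}. It is meromorphic in $x$ with multiplier $e^{i(p(z)-p(z'))T}$, and has a simple pole of residue $1$ at $z'=z$. Integrating over a period gives
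$$\langle\psi(\cdot,z),\psi(\cdot,z')\rangle=T\,\delta_{z,\tau z'}\,(dp/\Omega)(z),\qquad z,z'\in Z_\kappa .$$
With Part II this proves the formula for $\nu$.

\medskip
{\bf Conservation of negative squares (Part IV, first statement).} It is enough to prove a local claim. Suppose that $L_0$ has type $\lambda$, possibly empty, at $x=0$. We claim that for every small disc $U$ centered at $0$, and for all sufficiently small $t$, the sum $\nu_t$ of $d(\lambda^j)$ over the real poles of $L_t$ in $U$ equals $d(\lambda)$.

Take a chain $\varphi_1,\dots,\varphi_\ell$ for $L_0$. Let $U$ be so small that these germs and the denominator $q(\cdot,0)$ have no zeros or poles in $\overline U\setminus0$. Perform $\ell$ Darboux transformations of $L_t$. At step $r$, use the solution with the same Cauchy data as $\varphi_r$ at a fixed point of $\partial U$. By Lemma \ref{step}, all these solutions are meromorphic in $U$, and all the operators obtained are s-meromorphic there. We get
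$$A_tL_t=\tilde L_tA_t,$$
and all coefficients are continuous in $t$ on a thin annulus around $\partial U$.

For $\tilde L_t$, the integer (\ref{wt}) is continuous in $t$ and vanishes at $t=0$. So $\tilde L_t$ is holomorphic in $U$, and $A_t$ can have poles only where $L_t$ does. By symmetry, $L_tA_t^\dagger=A_t^\dagger\tilde L_t^\dagger$. Thus $A_tA_t^\dagger$ intertwines two holomorphic operators, and {\bf $A_tA_t^\dagger$ is holomorphic in $U$}. By the maximum principle its coefficients are continuous in $t$ on all of $\overline U$.

Choose $T>{\rm diam}\,U$. Let $F(t)$ be the space of $T$-periodic functions defined by the lattices of $L_t$ at its real poles in $U$. Lemma \ref{glob} gives an operator $\cA_0$ for $F(0)$, which we may take equal to $A_0$ on $U\cap\R$. Let $\chi\in C_c^\infty(U\cap\R)$ equal $1$ near a segment $[-c,c]$ whose ends lie in the annulus. Extend $\cA_t=\cA_0+\chi(A_t-A_0)$ periodically. Then
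$$\cA_t:F(t)\to C^\infty(\R/T\Z),\qquad\cA_t^\dagger:C^\infty(\R/T\Z)\to F(t).$$

The first map is injective for small $t$. Indeed, $A_t$ is a right factor of $L_t^\ell$, so all solutions of $A_tf=0$ are meromorphic in $U$. An admissible solution of $\cA_tf=0$ can therefore be continued from $-c$ to $c$ through the upper half of the annulus. The monodromy matrix over a period, computed along this path, is continuous in $t$. At $t=0$ its only eigenvalue is $2$, so $1$ is not an eigenvalue for small $t$.

The operators $\Delta_t=\cA_t\cA_t^\dagger=D^{2\ell}+\dots$ are self-adjoint on the circle. Their coefficients are smooth and converge uniformly as $t\to0$. If $\Delta_0u=0$, then $\cA_0^\dagger u=0$, so $u$ is orthogonal to the range of $\cA_0$ and vanishes. The $\Delta_t$ are uniformly bounded below, have compact resolvents, and converge in the norm resolvent sense. Hence for small $t$ they are invertible and have a constant number of negative eigenvalues.

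Since $\Delta_t$ is onto and $\cA_t$ is injective, $\cA_t^\dagger$ is a bijection onto $F(t)$. Moreover
$$\langle\cA_t^\dagger u,\cA_t^\dagger u\rangle=(\Delta_tu,u)_{L^2}.$$
By Lemma \ref{neg}, $\nu_t$ is the number of negative eigenvalues of $\Delta_t$. The claim follows.

\medskip
{\bf Lax equations (Part IV, second statement).} Work in a small disc, with a common denominator $q$ that does not vanish on its boundary. The number of distinct zeros of $q(\cdot,t)$ is bounded and lower semicontinuous. So it is locally constant on a dense open set of times. There each zero $x_j(t)$ has constant multiplicity and depends smoothly on $t$. On a smaller dense open set, the pole orders of all coefficients are locally constant too. We treat these times first. Passing to $y=x-x_j(t)$ replaces $Q$ by $Q-\dot x_j\partial_y$, which has the same leading term.

Let $\sigma\geq1$ be the least number such that, for all $i$, the coefficients of $\partial^{n-i}$ in $L$ and of $\partial^{m-i}$ in $Q$ have poles of order at most $\sigma i$. Suppose $\sigma>1$. Give $y^{-1}$ weight $1$ and $\partial$ weight $\sigma$. Let $a(y,\xi)$ and $b(y,\xi)$ be the symbols of top weight of $L$ and $Q$, normalized to be monic in $\xi$. Up to a constant factor, their Poisson bracket is the part of $[L,Q]$ of weight $\sigma(n+m-1)+1$. It vanishes, because $\dot L$ has weight at most $\sigma n$.

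Euler's identity for weighted homogeneous functions turns this into $n\,a\,b_\xi=m\,b\,a_\xi$. Hence $a^m=b^n$. As $m$ and $n$ are coprime, $a=(\xi-c(y))^n$, and $c=0$ by (\ref{L}). So $a=\xi^n$ and $b=\xi^m$, contrary to the minimality of $\sigma$. Thus $L$ and $Q$ are Fuchsian.

Let $I$ and $J$ be their indicial polynomials. The lowest term of the Lax equation is
$$I(s-m)J(s)=J(s-n)I(s).$$
Comparing roots modulo $n\Z$, we see that the multiset of roots of $I$ in $\C/n\Z$ is invariant under adding $m$, and hence under adding $1$. So the roots are congruent to $c,c+1,\dots,c+n-1$ for some $c$. Their sum is $n(n-1)/2$, whence $c\in\Z$. In particular, they do not depend on $t$.

Let $\mu$ be the largest root. Since $I(s)\neq0$ for $s>\mu$, there are Laurent series $f_k$ of order $\mu+kn$, with coefficients smooth in $t$, such that $Lf_0=0$ and $Lf_k=f_{k-1}$. The operator $\partial_t+Q$ commutes with $L$, so $L^{k+1}$ annihilates $(\partial_t+Q)^jf_k$. For fixed $t$, $0\leq j<n$ and large $k$, this series has order exactly $\mu+kn-jm$. These numbers include all large integers. By Lemma \ref{lat}(b), $L_t$ is s-meromorphic.

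Now let $t_0$ be arbitrary, and take times $t_k\to t_0$ already treated. Choose the disc so that $q(\cdot,t_0)$ vanishes at most at its center. Let $\psi_k$ solve $L_{t_k}\psi_k=\alpha\psi_k$ with fixed Cauchy data at a boundary point. Near the boundary, $\psi_k$ converges to the corresponding solution $\psi$ for $L_{t_0}$. Put $\pi_k=\prod_z(x-z)^{|\lambda^z|}$, the product being over the poles of $L_{t_k}$ in the disc. Then $\pi_k\psi_k$ is holomorphic, and $\deg\pi_k$ is bounded by (\ref{wt}). A subsequence of $\pi_k$ converges to a monic polynomial $\pi_\infty$. By the maximum principle, $\pi_\infty\psi$ extends holomorphically to the disc. So $\psi$ is meromorphic.

\medskip
{\bf Classification of singularities (Part V).} Given an $n$-core, let $m_1,\dots,m_n$ be the least elements of $M$ in the classes modulo $n$. Their sum is $n(n-1)/2$. So the Euler operator $(-i)^ny^{-n}\prod_r(y\partial_y-m_r)$ has the form (\ref{L}), and it preserves the closed span of the $y^\mu$, $\mu\in M$. Its adjoint is the Euler operator of $\lambda'$. Together with Lemma \ref{lat} this describes the possible types.

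Let $V$ be balanced. Chains for $V$ and $V^\dagger$ give operators $A_1,A_2$ of orders $\lambda_1',\lambda_1$ with $A_1V=A_2V^\dagger=\cO$. By duality, $A_2^\dagger\cO\subset V$. The subleading coefficients $v_1,v_2$ of $A_1,A_2$ both have principal part $-i|\lambda|/y$, so $v=v_1+\bar v_2$ is holomorphic. For every $k\geq1$ the operator
$$L=A_2^\dagger\Big(D^k-\tfrac12(vD^{k-1}+D^{k-1}v)\Big)A_1$$
has no subleading term and preserves $V$. If $V=V^\dagger$, take $A_2=A_1$; then $L$ is symmetric. For a finite-dimensional space $R\subset y^{-1}\C[y^{-1}]$, put
$$V=R\oplus\{h\in\cO:\res h\bar r=0\mbox{ for all }r\in R\}.$$
This lattice is balanced and lies in $V^\dagger$. Hence $V=V^\dagger$, and $R$ is realized.

For the last statement, first let $L$ be holomorphic. We use Sato's correspondence \cite{S,SW}. To an operator $S=1+\sum_{j\geq1}w_j\partial^{-j}$ with $w_j\in\cO$ it assigns the span $W$ of the series $\partial_y^k(Se^{y\zeta})|_{y=0}$, $k\geq0$. This is a bijection onto the subspaces of $\C((\zeta^{-1}))$ with a basis $g_k=\zeta^k(1+O(\zeta^{-1}))$, $k\geq0$. The operator $Sf(\partial)S^{-1}$ is differential exactly when $fW\subset W$. Induction on $k$ shows that changing each $g_l$ by $O(\zeta^{l-N})$ does not change $\partial^kw_j(0)$ for $j+k<N$.

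Write $L=SD^nS^{-1}$. We may take $g_{k+n}=\zeta^ng_k$. For $0\leq k<n$, delete from $g_k$ the powers $\zeta^l$ with $l\leq k-N$. Let $W'$ be the $\C[\zeta^n]$-span of the results. It gives a differential operator $L'=S'D^nS'^{-1}$, which agrees with $L$ to an order tending to infinity with $N$.

The module $\zeta^NW'$ has codimension $N$ in $\C[\zeta]$. So it contains $b(\zeta^n)\C[\zeta]$ for some monic polynomial $b$. Hence $\zeta b(\zeta^n)W'\subset W'$, and $L'$ commutes with an operator of order prime to $n$. To see that the coefficients converge, note that $\zeta^NW'$ is defined by $N$ linear conditions on jets at the zeros of $b(\zeta^n)$. Imposing them on $(\zeta^N+w_1'\zeta^{N-1}+\dots+w_N')e^{y\zeta}$ gives a linear system for the coefficients $w_j'$ of $S'$. This system is entire in $y$. It is nonsingular at $y=0$, because $\zeta^NW'$ contains no nonzero polynomial of degree less than $N$.

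Now let $L$ be any s-meromorphic germ. Take a chain for $L^\dagger$ and pass to adjoints, using $A_\varphi^\dagger=A_{1/\bar\varphi}$. This shows that $L$ arises from a holomorphic operator by Darboux transformations. It remains to check that the approximation property survives one such transformation.

Let $L_1\varphi=0$ and $L_1'-L_1=O(y^N)$ with $N$ large. Since $L_1'$ maps $y^{s+n}\cO$ onto $y^s\cO$ for large $s$, it annihilates a germ $\phi=\varphi+O(y^{N-c})$, with $c$ independent of $N$. The two Darboux transforms then agree to an order tending to infinity with $N$. If $L_1'=BA_\phi$ commutes with an operator $Q$ of order $m$, then $A_\phi B$ commutes with $A_\phi QB$, of order $m+n$. Finally, if $L'-L$ vanishes to high enough order, then $L'$ preserves $V(L)$, so the lattices coincide. The theorem is proved. \qed

\medskip
{\bf Example.} Let $\lambda=\lambda'$ have $\ell\geq1$ parts. For real $t_2,t_3,\dots$ put
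$$\sum_kh_k\zeta^k=\exp(x\zeta+it_2\zeta^2+t_3\zeta^3+it_4\zeta^4+\dots).$$
Up to sign, the Wronskian of the $h_{\lambda_r+\ell-r}$, $1\leq r\leq\ell$, is the Schur polynomial $s_\lambda$. Let $B$ be the monic operator of order $\ell$ annihilating these functions. For $n\geq2\ell$, the operator $L=BD^nB^{-1}$ is the standard rational solution of the Gelfand--Dikii hierarchy, with $u_2=-n\partial_x^2\log s_\lambda$ (see \cite{SW}). At $t=0$ it is the Euler operator of $\lambda$, and the flows $\partial_{t_k}L=\pm i[(L^{k/n})_+,L]$ preserve symmetry.

By Part IV, {\bf $s_\lambda$ has at most $d(\lambda)$ distinct real zeros in $x$, and exactly $d(\lambda)$ when they are simple.} For $\lambda=(2,2)$ the polynomial is $x^4/12-t_3x-t_2^2$, with two real zeros unless $t_2=t_3=0$. For $\lambda=(r,r-1,\dots,1)$ we recover the count $[(r+1)/2]$ obtained for KdV in \cite{GN1}.

Two hypotheses of Part IV cannot be dropped. The family $D^2+2/(x^2+t^2)$ shows that s-meromorphy is needed at the nonreal poles too. The stationary pair $Q=D^2+u$, $L=Q^2$, with $u$ an arbitrary meromorphic function, shows that the orders must be coprime.

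\medskip
{\bf Problem.} Two questions are not settled here. The first is to describe all lattices of a given type that occur for a fixed order $n$ with $3\leq n\leq\lambda_1+\lambda_1'$. The second is to construct, for quasiperiodic algebraic operators, a natural completion of the compactly supported functions in $F^L$ in which $L$ is self-adjoint.

\medskip
{\bf Nonstationary Schr\"odinger Operator.} The proof of (\ref{inv}) does not use the equation $L\psi=\alpha\psi$. It needs only holomorphy outside $P$, formula (\ref{as}), and the absence of residues of $f\psi^+$. The first two properties hold, for each fixed $\eta$, for Krichever's solutions $\psi\sim e^{ikx-ik^2\eta}$ of $(i\partial_\eta+\partial_x^2+u)\psi=0$, whatever the singularities of $u$. So (\ref{inv}) holds for every compactly supported admissible $f$ such that $f\psi^+(\cdot,\eta,z)$ has no residues for any $z$. By the identity of \cite{GO}, this includes the functions that agree near each pole, to high enough order, with a linear combination of the $\psi(\cdot,\eta,z)$. This gives, on each line $\eta={\rm const}$, the completeness for singular algebro-geometric KP-I potentials anticipated in \cite{GN2}.

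\medskip
{\bf Abstract:}

For periodic {\bf s-meromorphic} operators of any order we prove that the eigenfunctions and associated functions are complete in the Grinevich--Novikov spaces of singular functions. Symmetric operators of this class are essentially self-adjoint in a Pontryagin space. For algebraic operators, periodic or not, we prove the Baker--Akhiezer expansion along the canonical contour. Each pole carries an $n$-core partition and contributes as many negative squares as the side of its Durfee square. The total is preserved by continuous symmetric s-meromorphic deformations, including meromorphic Gelfand--Dikii flows with coprime orders. Every s-meromorphic singularity is that of a rank one algebraic operator, possibly with a singular spectral curve.

\end{document}
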